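\documentclass[leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}{Conjecture}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Stable geodesics on Kummer manifolds]{Stable Geodesics on Kummer Surfaces and Threefolds near the orbifold limit}
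\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lye showed that near the orbifold limit a stable closed geodesic on a Ricci-flat Kummer K3 surface avoids a neighbourhood of the exceptional curves, provided these have comparable areas. We show that there is no stable closed geodesic anywhere on the surface, whatever the relative areas. We then reach the same conclusion for Kummer threefolds with holonomy $SU(3)$, where no hyperk\"ahler identity is available, when the torus has a short elliptic factor and the exceptional divisors have equal size. In dimension three the sizes matter. On the same threefold, and arbitrarily near the same orbifold, slightly unequal sizes produce a closed geodesic which is a non-degenerate local minimum of length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Yau's theorem \cite{Yau} supplies many compact Ricci-flat manifolds, but says little about their geodesics. The most accessible examples come from the Kummer construction. One divides a flat torus $\C^n/\Lambda$, with $n=2$ or $3$, by the $n$-th roots of unity and blows up the singular points. The result $X$ is a K3 surface for $n=2$, and a simply connected Calabi-Yau threefold for $n=3$ \cite{Bea}. It carries Ricci-flat metrics $g_a$ with holonomy $SU(n)$, where $a=(a_p)$ lists the sizes of the exceptional divisors. As $a\to0$ they converge to the flat orbifold \cite{Kob}, \cite{Lu}. We ask whether these metrics have stable closed geodesics.

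\begin{Def}
Let $\gamma$ be a unit speed geodesic, and let $K\xi\coloneqq \mathrm{Riem}(\xi,\dot\gamma)\dot\gamma$ be its \textbf{Jacobi operator}. If $\gamma$ is closed, it is \textbf{stable} when
\[
\delta^2E_\gamma(\xi,\xi)=\int_\gamma |\nabla_{\dot\gamma}\xi|^2-g(K\xi,\xi)\,dt\geq0
\]
for every periodic vector field $\xi$ along it. A geodesic defined on all of $\R$ is \textbf{flat} if $K\equiv0$.
\end{Def}

Gao and Douglas predicted from the theory of sigma models that Calabi-Yau manifolds have many locally minimizing closed geodesics. Local minimizers are stable, and Lye \cite{Lye} studied the prediction in the following form.

\begin{Conj}[\cite{GD}, \cite{Lye}]\label{Conj}
A compact Ricci-flat Calabi-Yau manifold of real dimension $m$ has stable closed geodesics, and the number of their families of length at most $L$ grows like $L^m$.
\end{Conj}

For Kummer surfaces, Lye \cite[Theorems 1.4 and 1.5]{Lye} proved two restrictions when $a$ is small and the ratio $r_a\coloneqq\max a_p/\min a_p$ is bounded. A stable closed geodesic cannot enter a certain neighbourhood of the exceptional divisor, and it cannot remain in one Eguchi-Hanson patch. Our first result replaces the neighbourhood by the whole surface and drops the bound on $r_a$.

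\begin{Thm}\label{Thm:K3}
Let $X$ be the Kummer surface of any flat torus $\C^2/\Lambda$. There is $\epsilon>0$ such that $(X,g_a)$ has no stable closed geodesic whenever $0<a_p<\epsilon$ for all $p$.
\end{Thm}

Most of the paper concerns threefolds. Put $\zeta\coloneqq e^{2\pi i/3}$, fix a lattice $\Lambda'\subset\C^2$ with $\zeta\Lambda'=\Lambda'$, and let $X_R$ be the Kummer threefold of the lattice $R\Lambda'\oplus\Z[\zeta]$.

\begin{Thm}\label{Thm:CY3}
For every sufficiently large $R$ there is $\epsilon>0$ such that $(X_R,g_a)$ has no stable closed geodesic whenever the $a_p$ are all equal and less than $\epsilon$.
\end{Thm}

\begin{Cor}\label{Cor:All}
In every complex dimension at least $2$ there is a compact, simply connected Calabi-Yau manifold with a non-empty open set of Ricci-flat K\"ahler metrics without stable closed geodesics. In dimensions $2$ and $3$ the holonomy is $SU(2)$ and $SU(3)$ respectively.
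\end{Cor}

So even the existence part of Conjecture \ref{Conj} fails in every dimension. In view of Theorem \ref{Thm:K3} one might expect Theorem \ref{Thm:CY3} to hold without a condition on $r_a$. It does not.

\begin{Thm}\label{Thm:Exist}
Let $\Lambda'=\Z[\zeta]^2$ and $\lambda>0$. For every sufficiently large $R$ there are arbitrarily small $a$ with $r_a<1+\lambda$ for which $(X_R,g_a)$ has a simple closed geodesic whose second variation is positive definite on normal vector fields.
\end{Thm}

Such a geodesic is a local minimum of length and survives small changes of the metric. We know of no earlier example of a locally minimizing closed geodesic on a compact, simply connected Ricci-flat manifold.

The earlier restrictions on K3 surfaces rest on a theorem of Bourguignon and Yau, which was developed further in \cite{Bou}.

\begin{Thm}[\cite{BY}]\label{Thm:BY}
A closed geodesic in a hyperk\"ahler $4$-manifold is stable exactly when the curvature tensor vanishes along it.
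\end{Thm}

Oliveira \cite{Oli} used it to keep stable geodesics out of the bubble regions of certain collapsing K3 surfaces. Like Lye, he uses the curvature where it is large. We use it where it is small. There its leading term is a lattice sum with non-negative coefficients, and along a straight line this sum extends to a meromorphic function whose poles cannot cancel.

On a threefold the holonomy around a closed geodesic can be non-trivial, and Gao and Douglas \cite{GD} point out that a rotating normal frame can make up for positive curvature. Lemma \ref{Lem:Hol} measures how much holonomy is needed. For Theorem \ref{Thm:CY3} we show that there is never enough, on geodesics of any length. For Theorem \ref{Thm:Exist} we find a geodesic on which there is.

Section \ref{Sec:Kummer} sets up the construction and states the metric estimates. Section \ref{Sec:Curv} collects facts about the Jacobi operator. The non-existence results are proved in Section \ref{Sec:NoGo}, and Theorem \ref{Thm:Exist} in Section \ref{Sec:Special}. The estimates are proved in Section \ref{Sec:Est}, and Section \ref{Sec:Disc} lists what is left open. An inequality for the Green function of a flat torus is postponed to Appendix \ref{App}.

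Regarding notation, $J$ is the complex structure, a dot is the real Euclidean inner product, and $\nabla$, $D^k$, $\Delta$, $\partial_v$ are Euclidean operators unless they are applied along a geodesic. Matrices carry the Hilbert-Schmidt norm. A \textbf{subtorus} $S$ of a flat torus is a translate of a closed connected subgroup of positive dimension. We write $\av{\cdot}_S$ and $\norm{\cdot}_S$ for the mean and the $L^2$-norm with respect to its invariant probability measure. In compactness arguments we pass to subsequences without comment.

\section{The Kummer Construction in Dimensions Two and Three}\label{Sec:Kummer}

Let $n\in\{2,3\}$, let $\mu_n$ be the group of $n$-th roots of unity, and let $T=\C^n/\Lambda$ with $\mu_n\Lambda=\Lambda$. The fixed set $F\subset T$ has $16$ or $27$ points, and its preimage is a lattice $P\subset\C^n$. Let $r$ be the distance to $F$. Blowing up the singular points of $T/\mu_n$ gives $X$, with exceptional divisors $E_p\cong\C P^{n-1}$ for $p\in F$.

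The local model is the Ricci-flat \textbf{Calabi metric} on $\mathcal{O}_{\C P^{n-1}}(-n)$ \cite{Cal}, which for $n=2$ is the Eguchi-Hanson metric. With $u=|z|^2$, its K\"ahler form is $\frac i2\partial\bar\partial f_b(u)$, where $b>0$ and
\begin{equation}\label{eq:Calabi}
uf_b'(u)=(u^n+b^n)^{1/n},\qquad f_b=u-\frac{b^n}{n(n-1)}u^{1-n}+O(b^{2n}u^{1-2n})\quad(u\geq b).
\end{equation}
The difference $f_b-b\log u$ is smooth across the zero section. For small $a_p>0$, glue $f_{a_p}$ to the flat potential near each $p$ with a fixed radial cutoff. We denote by $g_a$ the Ricci-flat metric in the K\"ahler class of this patchwork metric.

On $T\setminus F$ the K\"ahler form of $g_a$ is $\frac i2\partial\bar\partial(|z|^2+\varphi)$, where $\int_T\varphi=0$. In coordinates centred at $p$, the function $|z|^2+\varphi-a_p\log|z|^2$ is smooth across $E_p$. The Monge-Amp\`ere equation reads
\begin{equation}\label{eq:MA}
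\det(\delta_{jk}+\varphi_{j\bar k})=A\coloneqq1-\frac{\Vol(B_1^{2n})}{\Vol(T)}\sum_pa_p^n.
\end{equation}
The value of $A$ follows from the fact that a radial potential $f$ gives the shell $u_0<u<u_1$ the volume $\Vol(B^{2n}_1)\,[(uf')^n]_{u_0}^{u_1}$. Our small parameter is
\[
\eta\coloneqq4n(1-A^{1/n})\Vol(T)\asymp|a|^n.
\]

\subsection{The Green function}
Let $G$ be the solution of $\Delta G=\delta_0-1/\Vol(T)$ with mean zero.

\begin{Def}
A \textbf{lattice potential} on $\C^n$ is a formal sum $-\sum_{p\in Q}c_p|z-p|^{2-2n}$, where $Q\subset\C^n$ is a discrete subgroup and the $c_p\geq0$ are bounded and not all zero. We use only its derivatives of order at least three, which converge absolutely off $Q$.
\end{Def}

Integrating the heat kernel in time shows that the derivatives of $G$ of order at least three are those of a lattice potential with $Q=\Lambda$ and equal coefficients.

We also need the Fourier expansion of $G$ on a product $(\C^2/R\Lambda')\times\Sigma$, where $\Sigma$ is an elliptic curve. Write $z=(z',z_3)$, and let $e_k=e^{ik\cdot z_3}$ be the characters of $\Sigma$. Then
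\begin{equation}\label{eq:Fourier}
\Vol(\Sigma)\,G=G'(z')-\sum_{k\neq0}G_{|k|}(z')e_k.
\end{equation}
Here $G'$ is the Green function of the first factor, and $G_m$ is its Green function for $m^2-\Delta$, namely
\[
G_m(z')=\sum_{p\in R\Lambda'}\kappa_m(|z'-p|),\qquad\kappa_m(t)=\frac{m^2}{4\pi^2}\int_1^\infty e^{-mts}\sqrt{s^2-1}\,ds.
\]
Let $\rho$ be the distance from $z'$ to $R\Lambda'$. For $m,\rho,R\geq1$ we have, with constants independent of all three,
\begin{equation}\label{eq:Gm}
G_m\asymp m^{1/2}\rho^{-3/2}e^{-m\rho},\qquad|D^jG_m|\leq C_jm^jG_m,\qquad D^2\log G_m\geq-Cm/\rho.
\end{equation}
For a single term these follow from the integral, which also shows that $\log\kappa_m$ is convex in $t$. They pass to the sum because only $O(j^4)$ lattice points lie within distance $\rho+jR$, and because a common lower bound for the Hessians of functions $\phi_p$ is a lower bound for the Hessian of $\log\sum e^{\phi_p}$.

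\subsection{Estimates}

\begin{Thm}\label{Thm:Est}
Let $a\to0$ along a sequence. On a subsequence there are $c_p\geq0$ with $\sum c_p=1$ such that, for $\psi\coloneqq\sum_{p\in F}c_pG(\cdot-p)$,
\begin{enumerate}
\item[(i)] $\varphi/\eta\to\psi$ smoothly on compact subsets of $T\setminus F$.
\end{enumerate}
If $r_a$ is bounded, then $c_p=\lim a_p^n/\sum_qa_q^n$, and moreover
\begin{enumerate}
\item[(ii)] the metrics $a_p^{-1}g_a$, based at a point of $E_p$, converge smoothly on compact sets to the Calabi metric;
\item[(iii)] if $s_a/\sqrt{|a|}\to\infty$, then $\sup_{r\geq s_a}r^{2n-2+k}|D^k(\varphi/\eta-\psi)|\to0$ for every $k$.
\end{enumerate}
\end{Thm}

The form of the leading term is not new. For the square lattice and equal parameters, (i) is proved by Fu, Liu, Xiao and Yau \cite{FLXY}, and formal expansions appear in \cite{KTZ}. Statement (ii) belongs to the gluing theory of \cite{Kob} and \cite{Lu}. We give a short proof in Section \ref{Sec:Est}, since we need (i) with no assumption on $r_a$.

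\subsection{Connection and curvature}
Put $h[\psi]\coloneqq\frac14(D^2\psi-JD^2\psi J)$, so that $g_a$ has the matrix $1+h[\varphi]$. On $T\setminus F$ we use the unitary frame $(1+h[\varphi])^{-1/2}$. Along a curve, the covariant derivative in this frame is $d/dt+\Gamma$ with $\Gamma$ skew-Hermitian. The velocity $v$ of a geodesic, written in the frame, satisfies $\dot v=-\Gamma v$.

The linearizations of $\Gamma$ and $K$ at the flat metric, in the direction of a potential $\psi$, are
\begin{equation}\label{eq:Lin}
\Gamma_v[\psi]=-\tfrac12J\,\partial_{Jv}h[\psi],\qquad K_v[\psi]\xi\cdot\xi=-\tfrac18(\partial_v\partial_{J\xi}-\partial_{Jv}\partial_\xi)^2\psi.
\end{equation}
The first comes from the Chern connection $g^{-1}\partial g$, which becomes $\frac12(\partial-\bar\partial)h$ to first order after the change of frame. The second comes from inserting $h=h[\psi]$ into the usual expression $\partial_v\partial_\xi h(v,\xi)-\frac12\partial_v^2h(\xi,\xi)-\frac12\partial_\xi^2h(v,v)$. In the regions described in parts (i) and (iii) of Theorem \ref{Thm:Est} we therefore have, uniformly,
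\begin{equation}\label{eq:Exp}
\Gamma=\eta\Gamma_v[\psi]+o(\eta r^{-2n-1}),\qquad K=\eta K_v[\psi]+o(\eta r^{-2n-2}).
\end{equation}
Finally, suppose $\psi$ is smooth near a subtorus $S$ tangent to $v$. Derivatives along $v$ have mean zero on $S$, so \eqref{eq:Lin} gives
\begin{equation}\label{eq:Mean}
\av{\Gamma_v[\psi]}_S\,v=-\tfrac18\av{\nabla\partial_{Jv}^2\psi}_S,\qquad\av{K_v[\psi]}_S=-\tfrac18\av{D^2\partial_{Jv}^2\psi}_S.
\end{equation}

\section{Curvature along Geodesics}\label{Sec:Curv}

We begin with a quantitative form of the trace argument of Bourguignon and Yau, valid in any dimension. In the hyperk\"ahler case of Theorem \ref{Thm:BY} the holonomy is trivial, and the lemma gives $K\equiv0$.

\begin{Lem}\label{Lem:Hol}
Let $\gamma$ be a stable closed geodesic of length $L$ and holonomy $H$ in an oriented Ricci-flat manifold. In a parallel frame, let $U$ be the primitive of $K$ on $[0,L]$ with mean zero. Then
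\[
q\coloneqq\Big(L\int_0^L|U|^2dt\Big)^{1/2}\leq C_0|H-1|,
\]
where $C_0$ depends only on the dimension.
\end{Lem}

\begin{proof}
Put $\theta=|H-1|$. Choose a path of rotations $O(t)$ from $1$ to $H^{-1}$ with $|\dot O|\leq\pi\theta/(2L)$. For $0<s\leq1/(2q)$ let $B(t)=-s\int_0^tU$. This matrix is symmetric, vanishes at both ends, and has $|B|\leq1/2$. The columns of $Y=(1+B)^{1/2}O$ are therefore periodic vector fields. Sum their second variations and use $\tr K=0$ to get
\[
\frac{sq^2}L=\int_0^L\tr(KB)=\int_0^L\tr(KYY^T)\leq\int_0^L|\dot Y|^2\leq\frac CL(s^2q^2+\theta^2).
\]
With $s=\min(1/(2C),1/(2q))$ this gives $sq^2\leq2C\theta^2$. Hence $q\leq2C\theta$ or $q\leq4C\theta^2$, and $\theta$ is bounded in terms of the dimension.
\end{proof}

\begin{Lem}\label{Lem:Limit}
Suppose oriented Ricci-flat manifolds converge smoothly, in the pointed sense, to a complete manifold. Let $\gamma_j$ be stable closed geodesics or flat geodesics passing within bounded distance of the base points. Then the limit has a stable closed geodesic or a flat geodesic.
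\end{Lem}

\begin{proof}
Flatness passes to the limit, and so does stability when the lengths $L_j$ are bounded. If $L_j\to\infty$, Lemma \ref{Lem:Hol} gives $\int|U_j|^2\leq C/L_j\to0$. Since $\dot U_j=K_j$, the limit geodesic is flat.
\end{proof}

The next lemma is where the positivity of the coefficients $c_p$ enters.

\begin{Lem}\label{Lem:Line}
Let $\psi$ be a lattice potential on $\C^n$ and $v$ a unit vector. Then $K_v[\psi]$ does not vanish identically on any segment in $\C^n\setminus Q$ with direction $v$.
\end{Lem}

\begin{proof}
By \eqref{eq:Lin} with $\xi=Jv$, it suffices to show this for $(\partial_v^2+\partial_{Jv}^2)^2\psi$. Parametrize the segment as $x+tv$. Let $u_p(t)=|x+tv-p|^2$, and let $d_p$ be the distance from $p$ to the complex line $x+\C v$. Direct differentiation shows that $(\partial_v^2+\partial_{Jv}^2)^2\psi$ equals $-16n(n-1)$ times
\[
\sum_pc_p\left(\frac{n(n-1)}{u_p^{n+1}}-\frac{2n(n+1)d_p^2}{u_p^{n+2}}+\frac{(n+1)(n+2)d_p^4}{u_p^{n+3}}\right).
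\]
Each $u_p$ is a monic quadratic polynomial in $t$ whose roots are complex conjugates of modulus $|x-p|$. The series therefore defines a meromorphic function of $t\in\C$.

Choose a root $t_0$ of some $u_p$ with $c_p>0$. Finitely many terms are singular at $t_0$, and they all have the same polynomial $u$. Their contribution to the coefficient of $u^{-n-3}$ is a positive multiple of $\sum c_pd_p^4$. If this sum is zero, they add up to a positive multiple of $u^{-n-1}$. In both cases $t_0$ is a pole, so the function cannot vanish on an interval.
\end{proof}

\begin{Lem}\label{Lem:Calabi}
The Calabi metric has no stable closed geodesic and no flat geodesic.
\end{Lem}

\begin{proof}
We use convexity, as in \cite{TW} and \cite{Lye}. The function $y=(u^n+b^n)^{1/n}$ is a multiple of the moment map of the circle action, so its Riemannian Hessian is $J$-invariant. Off the zero section $y$ is strictly plurisubharmonic, and hence strictly convex. A complete geodesic on which $y$ is bounded must then lie in the zero section. This is a totally geodesic Fubini-Study space, so $g(KJ\dot\gamma,J\dot\gamma)>0$. As $J\dot\gamma$ is parallel, $\gamma$ is neither flat nor stable.

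If $y$ is unbounded on a flat geodesic, rescale around points tending to infinity. By \eqref{eq:Calabi} we obtain a straight segment on which $K_v[-|z|^{2-2n}]$ vanishes, against Lemma \ref{Lem:Line}.
\end{proof}

\section{No-Go Theorems}\label{Sec:NoGo}

\subsection{Kummer surfaces}
By Theorem \ref{Thm:BY}, the following statement implies Theorem \ref{Thm:K3}.

\begin{Thm}\label{Thm:NoFlat}
A Kummer surface $(X,g_a)$ has no flat geodesic when $|a|$ is small enough.
\end{Thm}

\begin{proof}
Suppose there are flat geodesics $\gamma$ for a sequence $a\to0$. If they meet a fixed compact subset of $\{r>0\}$, then pieces of them converge to a straight segment. By \eqref{eq:Exp}, $K_v[\psi]$ vanishes on it, which contradicts Lemma \ref{Lem:Line}. So $\sup_\gamma r\to0$.

The surfaces converge to $T/\mu_2$ in the Gromov-Hausdorff sense (Theorem \ref{Thm:CT} below). By volume convergence \cite{CC} and the Bishop-Gromov inequality, every ball of radius below a fixed bound has at least $\frac12-o(1)$ times the Euclidean volume. For fixed small $s$, the $s$-neighbourhood of $\gamma$ eventually lies in $\{r\leq3s\}$, which has volume $O(s^4)$ by \eqref{eq:MA}. It therefore contains a bounded number of disjoint $s$-balls. Hence the diameter of the image of $\gamma$ tends to zero.

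Rescale so that this diameter is $1$. The $L^2$-norm of the curvature is fixed by the Euler characteristic. By \cite{And} and \cite{BKN}, the rescaled surfaces converge to a complete hyperk\"ahler orbifold $M$ with isolated singularities, smoothly on its regular part. The asymptotic volume ratio of $M$ is at least $\frac12$. If $M$ has a singular point, then equality holds in the Bishop-Gromov inequality and $M=\C^2/\mu_2$. Otherwise $M$ is ALE \cite{BKN} with a group of order at most two, so it is $\C^2$ or the Eguchi-Hanson space \cite{Kro}.

The Eguchi-Hanson space is excluded by Lemma \ref{Lem:Calabi}. In the two flat cases the images of $\gamma$ converge to a compact set $Z$ of diameter $1$. A point of $Z$ farthest from the origin is a regular point, so it is the midpoint of a straight segment contained in $Z$. This is impossible.
\end{proof}

\begin{Rem}
Along the totally geodesic tori of \cite[Theorem 1.6]{Lye}, the curvature of $X$ vanishes wherever the Gauss curvature does. That theorem gives a condition under which the tori would be flat. By Theorem \ref{Thm:NoFlat} they are never flat near the orbifold limit.
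\end{Rem}

\subsection{Kummer threefolds}
Now let $X=X_R$ and let all $a_p$ be equal. The function $\psi$ of Theorem \ref{Thm:Est} is then a multiple of the Green function of $\T\coloneqq\C^3/P$, with its pole at $0$. We abbreviate $\Gamma_v=\Gamma_v[\psi]$ and $K_v=K_v[\psi]$. The shape of the torus is used only through the following inequality, which is proved in Appendix \ref{App}.

\begin{Prop}\label{Prop:Key}
Given $\delta>0$, the following holds for all sufficiently large $R$. Let $S\subset\T\setminus\{0\}$ be a subtorus, let $v$ be a unit vector tangent to it, and put $\Theta\coloneqq\av{\Gamma_v}_S$. If $\Theta v=0$, then every weak solution $\cU\in L^2(S)$ of $\partial_v\cU=K_v$ satisfies
\[
|\Theta|\leq\delta\norm{\cU}_S.
\]
\end{Prop}

\begin{proof}[Proof of Theorem \ref{Thm:CY3}]
Set $\delta=1/(20C_0)$, with $C_0$ from Lemma \ref{Lem:Hol}, and fix $R$ as in Proposition \ref{Prop:Key}. Constants may now depend on $R$. Suppose there are stable closed geodesics $\gamma$ for a sequence $a\to0$, and let $L,H,U,q$ be as in Lemma \ref{Lem:Hol}. We will show that $|H-1|$ is too small for that lemma to hold.

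\step{Step 1 -- Distance from the divisors:}
By Theorem \ref{Thm:Est}(ii) and Lemmas \ref{Lem:Limit} and \ref{Lem:Calabi}, we have $\min_\gamma r/\sqrt{|a|}\to\infty$. So \eqref{eq:Exp} holds along all of $\gamma$. The Euclidean acceleration of $\gamma$ is $O(\eta r^{-7})=o(1/r)$, and thus $(r^2)''\geq1$ on a fixed region $\{r\leq r_1\}$. For $s<r_1/2$, each visit to $\{r\leq s\}$ lasts a time $O(s)$, and $\gamma$ returns to $\{r\geq r_1\}$ after each visit. It follows that
\begin{equation}\label{eq:Time}
L\geq c,\qquad|\{t\in[0,L]:r\leq s\}|\leq CsL.
\end{equation}

\step{Step 2 -- A lower bound for $q$:}
Fix $0<c_1\leq1/4$ with $c_1\sup r\leq L/2$. Let $I$ be an interval with an endpoint $t_0$ and length $c_1r(t_0)$. We claim that every primitive $U$ of $K$ satisfies
\begin{equation}\label{eq:Local}
\eta^2\int_Ir^{-14}\leq C\int_I|U|^2.
\end{equation}
If not, rescale lengths by $r(t_0)^{-1}$ along a sequence of counterexamples. The arcs $\gamma|_I$ converge to a straight segment. Up to a constant rotation, $\eta^{-1}r(t_0)^8K$ converges on it to $K_v$ of a lattice potential, with $Q=\{0\}$ or $Q$ a multiple of $P$. The primitives $\eta^{-1}r(t_0)^7U$ tend to zero in $L^2$, so this limit vanishes. That contradicts Lemma \ref{Lem:Line}.

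Starting from both ends, cover $[0,L]$ by such intervals with overlap at most two. This gives $\eta^2L\int_0^Lr^{-14}\leq Cq^2$. In particular, for every measurable $Z\subset[0,L]$,
\begin{equation}\label{eq:Small}
q\geq c\eta L,\qquad\int_Z|\Gamma|\leq Cq\,(|Z|/L)^{1/2}.
\end{equation}

\step{Step 3 -- Reduction to short intervals:}
Lift $\gamma$ to $T\setminus F$, and let $\Pi\in U(3)$ be the matrix of parallel transport over $[0,L]$ in the unitary frame. It suffices to prove that eventually
\begin{equation}\label{eq:Goal}
|\Pi-1|\leq2\delta q.
\end{equation}
Indeed, the lift closes up after applying some $\omega\in\mu_3$, so $\Pi v(0)=\omega v(0)$ and $H=\omega^{-1}\Pi$. Lemma \ref{Lem:Hol} and \eqref{eq:Goal} give $|\Pi-1|\leq\frac1{10}|H-1|<1$. This forces $\omega=1$, then $H=1$, and then $q=0$, against \eqref{eq:Small}.

By \eqref{eq:Time} and \eqref{eq:Small}, we have $|\Pi-1|\leq\int_0^L|\Gamma|\leq C\eta Ls^{-7}+Cq\sqrt s$ for every small $s$. This proves \eqref{eq:Goal} if $q/(\eta L)\to\infty$. We may therefore assume $q\asymp\eta L$.

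Divide $[0,L]$ into $N=\lceil L\sqrt\eta\,\rceil$ intervals of equal length $\tau$. Then $\eta\tau^2\leq1$, and $\eta\tau^2\geq1/4$ unless $N=1$. Given $M$, call one of these intervals $I$ good if
\begin{equation}\label{eq:Good}
\int_I\big(\eta^{-2}|U|^2+r^{-14}\big)\leq M\tau.
\end{equation}
The remaining intervals have total length at most $CL/M$. Fix $M$ so large that the integral of $|\Gamma|$ over them is at most $\delta q/2$, which is possible by \eqref{eq:Small}. On a good interval $\int_I|\Gamma|=O(\eta\tau)\to0$, so the parallel transport over it is $1-\int_I\Gamma+o(\eta\tau)$. We will show that for every sequence of good intervals
\begin{equation}\label{eq:Window}
\Big|\int_I\Gamma\Big|\leq\delta\Big(\tau\int_I|U|^2\Big)^{1/2}+o(\eta\tau).
\end{equation}
The distance to the identity is subadditive on $U(3)$. Summing \eqref{eq:Window} and using the Cauchy-Schwarz inequality then gives $|\Pi-1|\leq\frac32\delta q+o(\eta L)$, and \eqref{eq:Goal} follows.

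To prove \eqref{eq:Window}, shift time so that $I=[0,\tau]$, and let $x(t)$ be the position of $\gamma$ in $\T$. The velocity $v(t)$ converges uniformly to a constant unit vector $v$. After conjugation by a constant matrix, $\eta^{-1}\dot U=K_v+o(r^{-8})$ on $I$. If $N=1$, then $v(L)-v(0)\to0$ forces $\omega=1$, and so
\begin{equation}\label{eq:Closed}
\int_I\Gamma\,v(t)\,dt=0.
\end{equation}

\step{Step 4 -- Bounded $\tau$:}
Here $N=1$, and $\gamma$ converges to a closed straight line $S$, possibly covered several times. It avoids $0$ by \eqref{eq:Good}. From \eqref{eq:Closed} we get $\av{\Gamma_v}_Sv=0$. Now test stability with the fields $O(t)\xi$ from the proof of Lemma \ref{Lem:Hol}, where $\xi$ is constant. As $|H-1|=O(\eta)$, dividing by $\eta$ gives $\av{K_v}_S\leq0$. This matrix is traceless, so it vanishes. Hence $U/\eta$ converges to a primitive of $K_v$ which is well defined on $S$, and Proposition \ref{Prop:Key} gives \eqref{eq:Window}.

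\step{Step 5 -- Equidistribution for $\tau\to\infty$:}
Put $t=\tau s$ with $s\in[0,1]$, and $\alpha=\lim\eta\tau^2$. Since $\dot x=v(t)+O(\eta r^{-6})$,
\[
x(\tau s)=x(0)+s\tau v(0)+w(s)+O(\eta\tau),\qquad w(s)\coloneqq\int_0^{\tau s}\big(v(t)-v(0)\big)dt.
\]
By \eqref{eq:Good}, $w''=-\tau^2\Gamma v(t)$ is bounded in $L^2(0,1)$, so $w$ converges in $C^1$.

We may assume that $\tau k\cdot v(0)$ converges in $[-\infty,\infty]$ for every character $e^{ik\cdot x}$ of $\T$. The $k$ with finite limit form a primitive sublattice, which is the annihilator of a closed connected subgroup $S^0$. On this sublattice the limit has the form $k\cdot b$ for some vector $b$. Also $k\cdot v=0$ there, so $v$ is tangent to $S^0$. Put
\[
y(s)=\lim x(0)+sb+\lim w(s),\qquad S_s=y(s)+S^0.
\]
Apply the Riemann-Lebesgue lemma to the other characters. It shows that the image of $ds$ under $s\mapsto(s,x(\tau s))$ converges weakly to the measure $\nu$ which is $ds$ times the invariant measure on $S_s$.

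By \eqref{eq:Good}, $\int r^{-14}d\nu\leq M$. If some $S_s$ contained $0$, then, $y$ being Lipschitz, the set $\{r\leq\epsilon\}$ would have measure at least $c\epsilon^7$ and the integral would diverge. So every $S_s$ avoids $0$. The bound \eqref{eq:Good} also makes $r^{-8}$ uniformly integrable, so we can pass to the limit in \eqref{eq:Exp}. With $\Theta_s=\av{\Gamma_v}_{S_s}$, we obtain
\begin{equation}\label{eq:Slow}
\frac1{\eta\tau}\int_I\Gamma\to\int_0^1\Theta_s\,ds,\qquad y''=-\alpha\Theta_sv.
\end{equation}
Likewise the images of $\eta^{-1}U\,ds$ converge weakly to $\cU\nu$ for a function $\cU$ with
\[
\int|\cU|^2d\nu\leq\liminf\frac1{\eta^2\tau}\int_I|U|^2.
\]
Integrate $\dot U$ by parts against a test function of $(s,x)$. The $s$-derivative carries a factor $1/\tau$ and drops out. Thus $\partial_v\cU=K_v$ on $S_s$ for almost every $s$. Once we know that $\Theta_sv=0$, Proposition \ref{Prop:Key} and \eqref{eq:Slow} give \eqref{eq:Window}.

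\step{Step 6 -- The mean acceleration vanishes:}
Define $f(y)=\av{\partial_{Jv}^2\psi}_{y+S^0}$ on the punctured torus $\T/S^0$, of dimension $d\geq1$. Since $K_v$ is a derivative along $S_s$, its mean is zero. By \eqref{eq:Mean}, $D^2f(y(s))=0$. Hence $\nabla f(y(s))=-8\Theta_sv$ is independent of $s$. If $\alpha=0$, then $N=1$, and this constant vanishes by \eqref{eq:Closed}.

Suppose $\alpha>0$. Up to a constant factor, $f$ is the second derivative of the Green function of $\T/S^0$ along the projection $e$ of $Jv$. If $d=1$ or $e=0$, it is constant and we are done. Otherwise its singular part at the pole is a non-zero multiple of
\[
\big(|e|^2|y|^2-d\,(e\cdot y)^2\big)|y|^{-d-2}.
\]
The quadratic form is non-degenerate, so this function and its gradient have no common zero. By Euler's identity its Hessian vanishes nowhere. The zero set of $D^2f$ is therefore a compact set avoiding the pole.

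By \eqref{eq:Slow}, $y''=\frac\alpha8\nabla f$ is constant. Extend $y$ to $[0,\infty)$ as a polynomial. By analyticity it stays in the zero set of $D^2f$. So $f(y(s))$ is bounded, while its second derivative is the constant $\frac\alpha8|\nabla f|^2$. Hence $\nabla f=0$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:All}]
For small $a$ the threefolds of Theorem \ref{Thm:CY3} have no flat geodesic either. Indeed, the first sentence of Step 1 applies to flat geodesics, and \eqref{eq:Local} then fails for $U=0$. By Lemma \ref{Lem:Limit}, having neither a stable closed geodesic nor a flat one is an open condition on Ricci-flat metrics on a compact manifold. It also passes to Riemannian products, because some projection of a geodesic is non-constant and the Jacobi operator splits. Every integer greater than $1$ is a sum of twos and threes, so products of the examples above cover all dimensions.
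\end{proof}

\section{A Special Kummer Threefold}\label{Sec:Special}

We turn to Theorem \ref{Thm:Exist}. Symmetry will give a closed geodesic, and two free parameters will let us prescribe the mean of its Jacobi operator.

After a homothety and a change of $R$ by a constant factor, we may take
\[
\Lambda=3R\Z[\zeta]\oplus3R\Z[\zeta]\oplus\ell\Z[\zeta],\qquad\ell=4\pi/\sqrt3.
\]
Move the origin so that $\mu_3$ acts by rotations about $(R,R,0)$. The fixed points are $p=(R\zeta^{j_1},R\zeta^{j_2},-4\pi ij_3/3)$ with $j_1,j_2,j_3\in\Z/3$. Put $\vartheta=2\pi(j_1-j_2)/3$ and $\vartheta'=2\pi j_3/3$. We may assume $\lambda$ is small. For $\epsilon>0$ and $s=(s_1,s_2)$ near $0$, set
\begin{equation}\label{eq:Weights}
a_p^3=\epsilon^3\big(1+\lambda\sin\vartheta\sin\vartheta'+(s_1+s_2\cos\vartheta)\cos\vartheta'\big).
\end{equation}
Then $r_a<1+\lambda$ for small $s$, and $\eta$ does not depend on $s$.

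The maps
\[
\sigma_1(z)=(\zeta z_1,\zeta z_2,z_3),\qquad\sigma_2(z)=\bar z,\qquad\sigma_3(z)=(z_2,z_1,-z_3)
\]
permute $F$ and preserve \eqref{eq:Weights}. They induce holomorphic or anti-holomorphic isometries of the patchwork metric, and hence of $g_a$ by uniqueness in Yau's theorem. Write $z_3=x+iy$. The circle
\[
\gamma=\{z_1=z_2=0,\ y=0\}
\]
is a component of the common fixed set of $\sigma_1$ and $\sigma_2$, so it is a closed geodesic. It is disjoint from its images under $\mu_3$, so it embeds in $X$.

In the unitary frame $\dot\gamma$ is the constant vector $v=\partial_x$. The matrices $\Gamma$ and $K$ commute with $\sigma_1$ and $\sigma_2$. With respect to $\C^2\oplus\R v\oplus\R Jv$ they therefore have the form
\[
\Gamma=\alpha(t)\begin{pmatrix}0&-1\\1&0\end{pmatrix}\oplus0\oplus0,\qquad K=B(t)\oplus0\oplus(-2\tr B(t)),
\]
where $B$ is a real symmetric $2\times2$ matrix. The last entry comes from Ricci-flatness. Let a bar denote the mean over $\gamma$. The symmetry $\sigma_3$ gives
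\[
\bar B=\begin{pmatrix}b_1&b_2\\b_2&b_1\end{pmatrix}.
\]

\begin{Lem}\label{Lem:Crit}
For each $M$ there is $\delta>0$ with the following property. Suppose the length $L$ of $\gamma$ is at most $2\ell$, and
\[
0<L|\bar\alpha|\leq1,\quad\sup|\alpha|\leq M|\bar\alpha|,\quad\sup|B|\leq\delta|\bar\alpha|,\quad\tfrac14\bar\alpha^2\leq b_1\leq\tfrac34\bar\alpha^2,\quad b_2=0.
\]
Then $\delta^2E_\gamma$ is positive definite on normal fields.
\end{Lem}

\begin{proof}
The form splits according to $\R^2\oplus i\R^2\oplus\R Jv$, and it is the same on the first two summands. Let $W$ be a periodic primitive of $B-\bar B$ with $|W|\leq C\delta|\bar\alpha|$. Norms below are $L^2$-norms.

On $\R^2$ the holonomy is a rotation by the angle $L|\bar\alpha|\leq1$. Hence $\norm{\nabla_{\dot\gamma}\xi}\geq|\bar\alpha|\norm\xi$ for periodic $\xi$, and so $\norm{\dot\xi}\leq(1+M)\norm{\nabla_{\dot\gamma}\xi}$. Integration by parts gives
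\[
\delta^2E_\gamma(\xi,\xi)=\norm{\nabla_{\dot\gamma}\xi}^2-b_1\norm\xi^2+2\int W\xi\cdot\dot\xi\geq\big(\tfrac14-C\delta(1+M)\big)\norm{\nabla_{\dot\gamma}\xi}^2.
\]
On a field $\phi Jv$ the form is at least $\norm{\dot\phi}^2+\bar\alpha^2\norm\phi^2-C\delta|\bar\alpha|\norm\phi\norm{\dot\phi}$. Both bounds are positive for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Exist}]
Fix $R$ for the moment and let $\epsilon\to0$. By Theorem \ref{Thm:Est}, $L\to\ell$, and $\Gamma/\eta$, $K/\eta$ converge on $\gamma$ to $\Gamma_v[\psi]$, $K_v[\psi]$, locally uniformly in $s$. Here $c_p=a_p^3/(27\epsilon^3)$, so $\psi$ is affine in $s$.

Next we compute these limits as $R\to\infty$, using \eqref{eq:Fourier}. The part of $\psi$ independent of $z_3$ does not contribute to \eqref{eq:Lin}, and we discard it. The shortest frequencies are $\pm k_l$ with $k_l=i\zeta^l$, $l=0,1,2$. They satisfy $k_l\cdot p_3\equiv\vartheta'$ modulo $2\pi$. Put
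\begin{align*}
\chi_{\sin}&=\sum_l\sin(k_l\cdot z_3)=\sin y-2\cos(\sqrt3x/2)\sin(y/2),\\
\chi_{\cos}&=\sum_l\cos(k_l\cdot z_3)=\cos y+2\cos(\sqrt3x/2)\cos(y/2).
\end{align*}
Each of the nine points $p'=(R\zeta^{j_1},R\zeta^{j_2})$ has norm $\sqrt2R$, and its other lattice translates have norm at least $\sqrt5R$. Hence, smoothly near $z'=0$,
\[
\frac{G_1(z'-p')}{\kappa_1(\sqrt2R)}\to\phi_{p'}\coloneqq\exp\Big(\tfrac1{\sqrt2}\re(\zeta^{-j_1}z_1+\zeta^{-j_2}z_2)\Big).
\]
The higher frequencies are exponentially smaller by \eqref{eq:Gm}. Taylor expansion gives
\[
\sum_{p'}\phi_{p'}=\tfrac98(8+|z'|^2)+O(|z'|^3),\qquad\sum_{p'}e^{i\vartheta}\phi_{p'}=\tfrac98z_1\bar z_2+O(|z'|^3).
\]
So after division by a non-zero constant depending only on $R$, the potential converges smoothly near $\gamma$ to
\[
\psi_\infty=\lambda\im(z_1\bar z_2)\chi_{\sin}+\big(s_1(8+|z'|^2)+s_2\re(z_1\bar z_2)\big)\chi_{\cos}+O(|z'|^3).
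\]
The remainder does not affect \eqref{eq:Lin} on $\gamma$, since at most two $z'$-derivatives occur there.

Take $s=0$ and write $Q=\im(z_1\bar z_2)$. On $\gamma$,
\[
K_v[\psi_\infty]\xi\cdot\xi=-\tfrac\lambda8\big(\partial_x^2\chi_{\sin}\,\partial_{J\xi}^2Q-2\partial_x\partial_y\chi_{\sin}\,\partial_\xi\partial_{J\xi}Q+\partial_y^2\chi_{\sin}\,\partial_\xi^2Q\big)=0.
\]
The outer terms vanish because $\chi_{\sin}$ is odd in $y$, and the middle one because $Q$ is a Hermitian form. On the other hand, $\partial_y\chi_{\sin}$ has mean $1$ on $\gamma$, so the mean of $\Gamma_v[\psi_\infty]$ is $-\frac\lambda2Jh[Q]\neq0$. For general $s$, \eqref{eq:Mean} shows that the mean of $K_v[\psi_\infty]$ has entries $(b_1,b_2)=(s_1/4,s_2/8)$.

It follows that for large $R$ the affine map $s\mapsto\lim_{\epsilon\to0}\eta^{-1}(b_1,b_2)$ is invertible, and that its zero $s_R$ tends to $0$ as $R\to\infty$. At $s=s_R$ we have $\alpha_0\coloneqq\lim_{\epsilon\to0}\bar\alpha/\eta\neq0$. Moreover, the limit of $\sup|\alpha|/|\bar\alpha|$ as $\epsilon\to0$ is below a constant $M$ independent of $R$, while the limit of $\sup|B|/|\bar\alpha|$ tends to zero as $R\to\infty$. Fix any $R$ so large that the latter is below the $\delta$ of Lemma \ref{Lem:Crit}.

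The Ricci-flat metric depends smoothly on its K\"ahler class. So the maps $s\mapsto\eta^{-1}(b_1,b_2)$ are continuous, and they converge locally uniformly to an invertible affine map. By degree theory there are $s(\epsilon)\to s_R$ at which
\[
\eta^{-1}(b_1,b_2)=(\tfrac12\eta\alpha_0^2,0).
\]
For these parameters $b_1/\bar\alpha^2\to\frac12$, and Lemma \ref{Lem:Crit} applies for all small $\epsilon$.
\end{proof}

\section{Proof of the estimates}\label{Sec:Est}

We use two known results. The first is the theorem of Collins and Tosatti on Ricci-flat metrics whose classes tend to a nef and big class. In our case the null locus of that class is $\bigcup E_p$. For projective orbifolds see also \cite{RZ}.

\begin{Thm}[\cite{CT}]\label{Thm:CT}
As $a\to0$, the metrics $g_a$ converge smoothly on compact subsets of $X\setminus\bigcup E_p$ to a K\"ahler metric, and in the Gromov-Hausdorff sense to its metric completion.
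\end{Thm}

The limit is the flat metric, as the first paragraph of the proof below confirms. The second result is Savin's small perturbation theorem, combined with Schauder estimates; see also \cite[Theorem 4.8]{Li}.

\begin{Thm}[\cite{Sav}]\label{Thm:Savin}
Let $\Phi$ and $\Phi+\chi$ be smooth plurisubharmonic functions on the unit ball of $\C^n$ whose complex Hessians have determinant $1$. There are $\epsilon,C_k>0$, depending only on bounds for the derivatives of $\Phi$, such that $\sup|\chi|\leq\epsilon$ implies $\norm\chi_{C^k(B_{1/2})}\leq C_k\sup|\chi|$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{Thm:Est}]
Let $\mathsf h=(\varphi_{j\bar k})$. By \eqref{eq:MA} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:Density}
m\coloneqq\frac{\Delta\varphi}\eta+\frac1{\Vol(T)}=\frac4\eta\Big(\tr(1+\mathsf h)-n\det(1+\mathsf h)^{1/n}\Big)\geq0.
\end{equation}
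For fixed $a$ we have $|\nabla\varphi|=O(1/r)$, so the distribution $\Delta\varphi$ has no part supported on $F$. Thus $m$ is a probability density on $T$, and $\varphi=\eta\,G*m$. In particular $\norm\varphi_{L^1}\leq C\eta$. Together with Theorem \ref{Thm:CT}, this shows that $\mathsf h\to0$ smoothly on compact subsets of $T\setminus F$.

Write \eqref{eq:MA} as the linear equation
\[
\tr\Big(\mathsf h\int_0^1(1+t\mathsf h)^{-1}dt\Big)=\log A=O(\eta)
\]
for $\varphi$. Its coefficients converge smoothly to constants on compact subsets of $T\setminus F$. Interior estimates give $\varphi=O(\eta)$ there, with all derivatives. The bracket in \eqref{eq:Density} is $O(|\mathsf h|^2)$, so $m=O(\eta)$ on these sets. Every weak limit of $m$ is therefore a probability measure $\sum c_p\delta_p$ on $F$. This proves (i).

Now let $r_a$ be bounded. Centre the coordinates at $p$, put $b=a_pA^{-1/n}$, and consider
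\[
\chi\coloneqq|z|^2+\varphi-A^{1/n}f_b
\]
on the resolution of a fixed ball $\{r\leq r_1\}$. It is smooth across $E_p$. It is the difference of two potentials with the same volume form, so it obeys the maximum principle. On the boundary $\chi=O(\eta)$, by (i) and \eqref{eq:Calabi}. Hence $|\chi|\leq C\eta$ throughout.

Around each point, the Calabi metric has uniformly controlled holomorphic charts at the scale $r+\sqrt{a_p}$, which we may choose so that the holomorphic volume form is constant. In the rescaled charts $\chi$ has size at most $C\eta/a_p\to0$. Theorem \ref{Thm:Savin} bounds its $k$-th derivatives, measured in the Calabi metric, by $C_k\eta(r+\sqrt{a_p})^{-k}$. This proves (ii). With \eqref{eq:Calabi} it also gives, for $\sqrt b\leq r\leq r_1/2$,
\[
\varphi=-\frac{A^{1/n}b^n}{n(n-1)}r^{2-2n}+O(\eta^2r^{2-4n})+O(\eta),
\]
where each derivative costs a factor $1/r$. Comparison of the singular term with (i) identifies $c_p$. The quantity in (iii) is then $o(1)+O(t^{2n-2})$ on $\{s_a\leq r\leq t\}$, and it is $o(1)$ on $\{r\geq t\}$ by (i). Since $t$ is arbitrary, (iii) follows.
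\end{proof}

\section{Discussion and Open Questions}\label{Sec:Disc}

\subsection{Other tori and other sizes}
For $\Lambda'=\Z[\zeta]^2$ and large $R$, the flat class on $X_R$ lies in the closure of two disjoint open sets of K\"ahler classes. On one there is no stable closed geodesic, and on the other there is a locally minimizing one. We have not determined the boundary between these behaviours. In particular, we do not know whether equal sizes exclude stable closed geodesics for every flat metric on the six-torus. The thresholds in our theorems come from compactness and are not effective.

\subsection{Higher dimensions}
Above dimension three the examples of Corollary \ref{Cor:All} are products. Our proof uses that the singularities of the orbifold are isolated, both in the estimates and in Step 3. Whether there are examples with holonomy $SU(n)$ for $n\geq4$ remains open.

\appendix

\section{Averages of the Green function over subtori}\label{App}

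Here we prove Proposition \ref{Prop:Key}. One limiting case needs the following fact.

\begin{Lem}\label{Lem:Index}
On $\R^4\times\R/2\pi\Z$, with coordinates $(z',y)$, let
\[
\Psi=\sum_{j\in\Z}\big(|z'|^2+(y-2\pi j)^2\big)^{-3/2}.
\]
The only critical point of $f=\partial_y^2\Psi$ is $(0,\pi)$, and all third derivatives of $\Psi$ vanish there.
\end{Lem}

\begin{proof}
Regard $f$ as an even function of $\rho=\pm|z'|$ on the cylinder with coordinates $(\rho,y)$. It satisfies $f_{\rho\rho}+f_{yy}+3f_\rho/\rho=0$. For large $|\rho|$ the first Fourier mode dominates, and $\nabla f$ points nearly along $(\operatorname{sgn}\rho\,\cos y,\sin y)$. So the indices of $\nabla f$ at its zeros and at the pole add up to $2$.

At the pole the leading term of $f$ is $3(4y^2-\rho^2)(\rho^2+y^2)^{-7/2}$. It is homogeneous of negative degree and has four simple zeros on the unit circle, so the index is $3$. On the axis, $f=12\sum|y-2\pi j|^{-5}$ is strictly convex between the poles. This gives the single critical point $(0,\pi)$, which has index $-1$ because $4f_{\rho\rho}=-f_{yy}$ there. At a critical point off the axis, the first non-constant Taylor term is a harmonic polynomial of degree $k\geq2$. Such a point is isolated and has index $1-k<0$. Since $3-1=2$, there is none.

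The last claim holds because $\Psi$ is even about $(0,\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Key}]
Suppose $|\Theta|>\delta\norm\cU$ along a sequence $R\to\infty$. We drop the subscript $S$, and constants are now independent of $R$.

The torus $\T$ is the product of a four-torus of fixed shape and size comparable to $R$ with a fixed hexagonal curve $\Sigma$. The statement is unaffected by a homothety or by multiplying $\psi$ by a non-zero constant. By \eqref{eq:Fourier} we may thus assume
\[
\psi=\psi^0(z')+\psi^1,\qquad\psi^1=\sum_{k\neq0}G_{|k|}e_k,\qquad|k|\in\{1,\sqrt3,2,\dots\}.
\]
Write $v=(v',v_3)$ and $w=Jv$. Let $S'$ be the projection of $S$ to the four-torus, and put $r_0=\min_Sr$ and $D=\min_S\rho$. Then $D\leq r_0\leq D+C$.

Let $\nu(t)$ be the measure of the part of $S$ in a ball of radius $t$ centred on $S$. It does not depend on the centre. Covering a large ball by balls of radius $t/2$ shows that, for $M\geq1$, any ball of radius $Mt$ in $\T$ meets $S$ in measure at most
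\begin{equation}\label{eq:Doubling}
CM^6\nu(t),\qquad\text{and at most }CM^4\nu(t)\text{ if }t\geq1.
\end{equation}
Since $S$ is connected and has diameter at least $c$, or at least $cR$ if $S'$ is not a point, packing disjoint balls gives
\begin{equation}\label{eq:Thin}
\nu(t)\leq Ct,\qquad\text{and }\nu(t)\leq Ct/R\text{ if }S'\text{ is not a point}.
\end{equation}
All lower bounds for $\cU$ will come from the invariance of the measure under the flow of $v$. For every $\ell>0$ it implies
\begin{equation}\label{eq:Var}
\norm\cU^2\geq\Big\langle\inf_B\frac1\ell\int_0^\ell\Big|B+\int_0^tK_v(x+sv)\,ds\Big|^2dt\Big\rangle,
\end{equation}
where $B$ runs over constant matrices and the mean is over $x\in S$.

\step{Case 1 -- $r_0$ is bounded:}
The lattice sum gives $|\Gamma_v|\leq C(r^{-7}+r^{-5})$. Summing over dyadic shells with \eqref{eq:Doubling}, we get $|\Theta|\leq Cr_0^{-7}\nu(r_0)$.

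Now take $\ell=r_0$ in \eqref{eq:Var}, and keep only the points $x$ with $r(x)\leq2r_0$. They have measure at least $\nu(r_0)$. After rescaling by $1/r_0$, the segments starting at these points stay at distance at least $1$ from the poles, and the potentials converge, up to sign, to a lattice potential. By Lemma \ref{Lem:Line} and compactness,
\[
\norm\cU\geq cr_0^{-7}\nu(r_0)^{1/2}.
\]
Our assumption thus forces $\nu(r_0)\geq c$. By \eqref{eq:Thin}, $r_0\geq c$ and $S$ lies in a fibre $\{z'\}\times\Sigma$. Also $\norm\cU\geq c$, so it suffices to show $\Theta\to0$.

The third derivatives of $\psi$ converge to those of a multiple of the Green function of $\C^2\times\Sigma$. If $S$ equidistributes in the fibre, then $\Theta\to0$, because $\Gamma_v$ is a derivative along $w$, which is tangent to $\Sigma$. Otherwise $S$ is a circle of fixed direction. The average of the limit potential along such circles is, after scaling, a multiple of the function $\Psi$ of Lemma \ref{Lem:Index}, with $\partial_y=\partial_w$. By \eqref{eq:Mean} and $\Theta v=0$, the limit circle corresponds to a critical point of $\partial_y^2\Psi$. The lemma gives $\Theta\to0$, a contradiction.

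\medskip
In the remaining cases $D\to\infty$. Split $\Theta=\Theta^0+\Theta^1$ according to $\psi=\psi^0+\psi^1$. Since $\Delta\psi^0$ is constant, $\Theta^0$ lies in $\mathfrak{su}(2)$, and so it is a multiple of an isometry of $\C^2$. Using $\Theta v=0$ and \eqref{eq:Gm}, and writing a prime for the $\C^2$-component, we have
\begin{equation}\label{eq:Split}
|v'||\Theta^0|\leq C|(\Theta^1v)'|,\qquad|\Theta^0|\leq C|v'|D^{-5},\qquad|\Theta^1|\leq C\av{G_1}.
\end{equation}

\step{Case 2 -- $D\to\infty$ and $|v'|\geq c$:}
By \eqref{eq:Split} and \eqref{eq:Doubling}, $|\Theta|\leq Ce^{-D}\nu(D)$. Apply \eqref{eq:Var} with $\ell=D$ at the points with $\rho\leq2D$. After rescaling by $1/D$, the contribution of $\psi^1$ disappears and $\psi^0$ converges, up to sign, to a lattice potential on $\C^2$. Lemma \ref{Lem:Line} gives $\norm\cU\geq cD^{-5}\nu(D)^{1/2}$, a contradiction.

\step{Case 3 -- $D\to\infty$ and $v'\to0$:}
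Let $\beta$ and $u$ be $-8$ times the traces of $K_v$ and $\cU$ over the $z_3$-plane, so that $\partial_vu=\beta$. If $\Delta_3$ is the Laplacian in $z_3$, then \eqref{eq:Lin} gives
\begin{equation}\label{eq:Beta}
\beta=(\partial_v^2+\partial_w^2)\Delta_3\psi=\sum_{k\neq0}|k|^4G_{|k|}e_k+O(|v'|G_1)=G_1\big(\chi+o(1)\big),
\end{equation}
where $\chi=\sum_{|k|=1}e_k$.

The function $\chi$ does not vanish identically on any line. To see this, write $\chi=2\sum_{l=1}^3\cos\theta_l$, with linear functions $\theta_l$ summing to zero. If no $\theta_l$ is constant on the line, then the largest frequency occurs only once. If $\theta_1$ is constant, then $\chi=2\cos\theta_1+4\cos(\theta_1/2)\cos(\theta_2+\theta_1/2)$, and $\cos\theta_1$ and $\cos(\theta_1/2)$ are not both zero.

Along unit segments in direction $v$, the function $G_1$ changes by a factor $1+o(1)$. So \eqref{eq:Var} with $\ell=1$, together with \eqref{eq:Beta} and compactness, yields
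\begin{equation}\label{eq:G1}
\norm{G_1}\leq C\norm\cU.
\end{equation}

Suppose first that $S'$ is a point. Then $v'=0$, $\Theta^0=0$, and $G_1$ is constant on $S$. From $\Theta v=0$ and \eqref{eq:Mean} we get $\av{\partial_w^3\psi}=0$, so $\av{\partial_w^3\chi}\to0$. As $\Delta_3\chi=-\chi$, this says $\av{\partial_w\chi}\to0$. Hence the $\C^2$-block of $\Theta$ is $o(G_1)$. The other blocks vanish, because $\Theta$ is skew-Hermitian and kills $v$. This contradicts \eqref{eq:G1}.

Suppose now that $S'$ is not a point. We claim that
\begin{equation}\label{eq:Means}
\av{G_1}=o(\norm\cU),\qquad\av{G_2}\leq CD^{3/2}\norm\cU^2.
\end{equation}
A line in $S'$ stays at distance at least $D$ from every pole. It is therefore within $D+\sqrt D$ of a given pole along a length $O(D^{3/4})$. Since $D\leq CR$, a segment of length $R$ comes that close to a bounded number of poles. Thus $\{\rho\leq D+\sqrt D\}$ has measure $O(D^{3/4}/R)\to0$, and it contributes $o(\norm{G_1})$ to $\av{G_1}$. By \eqref{eq:Doubling}, the rest of $S$ contributes at most $Ce^{-D-\sqrt D}\nu(D)$, whereas
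\[
\norm{G_1}^2\geq cD^{-3}e^{-2D}\nu(1)\geq cD^{-7}e^{-2D}\nu(D).
\]
With \eqref{eq:G1} this proves the first claim. For the second, use $G_2\leq CD^{3/2}G_1^2$ on $\{\rho\leq2D\}$, and note that the rest contributes at most $Ce^{-4D}\nu(D)$.

By \eqref{eq:Split} and \eqref{eq:Means}, $\Theta^1=o(\norm\cU)$. Hence
\begin{equation}\label{eq:Large}
\tfrac\delta2\norm\cU\leq|\Theta^0|\leq C|v'|D^{-5},
\end{equation}
and in particular $v'\neq0$. Call a quantity negligible if it is $o(|v'|\norm\cU)$. By \eqref{eq:Means} and \eqref{eq:Large}, both $|v'|\av{G_1}$ and $\av{G_2}$ are negligible. We will show that $(\Theta^1v)'$ is negligible. By \eqref{eq:Split} this gives $\Theta^0=o(\norm\cU)$, contradicting \eqref{eq:Large}.

In \eqref{eq:Mean} we may replace $\partial_w^2$ by $\partial_v^2+\partial_w^2$, so
\begin{equation}\label{eq:Force}
8(\Theta^1v)'=\sum_{k\neq0}|k|^2\av{e_k\nabla G_{|k|}}+O(|v'|\av{G_1}).
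\end{equation}
The terms with $|k|\geq2$ add up to $O(\av{G_2})$, which is negligible. The twelve frequencies with $|k|\in\{1,\sqrt3\}$ lie on six different lines. So $|k\cdot v_3|\geq c$ for all of them except possibly one pair $\pm k_0$. If $|k\cdot v_3|\geq c$ and $b(z')$ satisfies $|\nabla b|\leq CG_1$, then integration by parts along $v$ gives
\begin{equation}\label{eq:Parts}
\av{be_k}=-\frac{\av{e_k\partial_{v'}b}}{ik\cdot v_3}=O(|v'|\av{G_1}),
\end{equation}
which is negligible too. Only the pair $\pm k_0$ remains in \eqref{eq:Force}.

Put $m=|k_0|$ and $\Phi=\nabla\log G_m$. By \eqref{eq:Gm}, $\Phi$ and its derivative are bounded. Multiply the series in \eqref{eq:Beta} by $\Phi$, average, and discard terms as above, using \eqref{eq:Parts}. The result is that
\[
m^4\av{(e_{k_0}+e_{-k_0})\nabla G_m}\qquad\text{and}\qquad\av{\Phi\beta}=-\av{u\,\partial_{v'}\Phi}
\]
differ by a negligible amount. It is now enough to show that $\norm{\partial_e\Phi}\to0$, where $e=v'/|v'|$. By \eqref{eq:Gm}, the matrix $N=D^2\log G_m+C/D$ is bounded and positive semi-definite, so $|Ne|^2\leq C\,Ne\cdot e$. The mean of $\partial_e^2\log G_m$ over $S$ is zero, since $e$ is tangent to $S'$. Therefore $\norm{Ne}^2\leq C/D$, and $\norm{\partial_e\Phi}\to0$ as required.
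\end{proof}

\end{document}
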